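\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Splitting Riemannian 3-symmetric spaces]
{A short proof of the splitting theorem for Riemannian 3-symmetric spaces}
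\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murphy and Nagy proved that a simply connected Riemannian $3$-symmetric space is a
Riemannian product of spaces whose transvection algebra is semisimple, nilpotent of
step at most $2$, or the semi-direct product of a simple Hermitian symmetric Lie
algebra with an admissible representation. We give a short proof based on the Jacobi
identity and textbook Lie theory. The main point is that, once the semisimple ideals
have been removed, any invariant complement to the radical in the tangent space
generates a Hermitian symmetric Levi subalgebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
Replacing the involution in the definition of a symmetric space by an automorphism of
order $3$ leads to the \emph{$3$-symmetric spaces}. These are the quotients
$M=\widehat G/\widehat H$, where $\widehat G$ is a connected Lie group with an
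automorphism $\theta$ of order $3$ and $\widehat H$ is an open subgroup of the fixed
group of $\theta$. Such a space is \emph{Riemannian} when it is endowed with an
invariant Riemannian metric.

The semisimple case was studied by Wolf--Gray \cite{WG}, and the associated almost
Hermitian geometry by Gray \cite{Gr}; see \cite{Ko} for the general theory and
\cite{Bu} for the link with nearly K\"ahler manifolds. In contrast with symmetric
spaces, the theory does not reduce to the semisimple and flat cases, and the full
isometry group may even be solvable \cite{Tr}. The general structure was determined
by Murphy and Nagy \cite{MN}. The purpose of this paper is to give a simpler proof of
their theorem.

\subsection{The main result}\label{main}
After dividing by the kernel of the action we may assume that $\widehat G$ acts
effectively. Put $\sigma=(d\theta)_e$. The tangent space at the origin is identified
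with $\m=\ker(\sigma^2+\sigma+1)$, and the formula
\begin{equation}\label{J}
\sigma_{\vert\m}=-\tfrac12+\tfrac{\sqrt3}{2}J
\end{equation}
defines an invariant almost complex structure $J$. The \emph{transvection algebra} of
$M$ is the ideal $\g=\m+[\m,\m]$ of the Lie algebra of $\widehat G$. We write $G$ for
the simply connected group with Lie algebra $\g$.

\begin{thm}[{\cite[Theorem 1.1]{MN}}]\label{t1}
Let $M$ be a connected, simply connected Riemannian $3$-symmetric space. Then $M$ is a
Riemannian product of $3$-symmetric spaces, each of one of the following kinds:
\begin{itemize}
\item[(i)] Type I: the transvection algebra is semisimple;
\item[(ii)] Type II: the transvection algebra $\n$ satisfies $[\n,[\n,\n]]=0$;
\item[(iii)] Type III: a space $(V\rtimes_\pi S)/K$, where $S/K$ is an irreducible
Hermitian symmetric space of non-compact type and $(d\pi)_e$ is admissible;
\item[(iv)] Type IV: a space as in (iii), but with $S/K$ of compact type.
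\end{itemize}
The structure $J$ is the product of the structures of the factors, and one and the
same decomposition is a Riemannian product for all $G$-invariant metrics.
\end{thm}

The terms in (iii) and (iv) are defined in Section \ref{types}. The last sentence is
the independence of the metric noted in \cite[Remark 1]{MN}; we do not need the
metrics to be $J$-invariant. Admissible representations can be listed using the work
of Satake \cite{Sa}, see \cite[Section 9]{MN}. That list enters neither the statement
nor the proof.

\subsection{Relation to earlier work}\label{earlier}
The only previous proof known to us is the one in \cite[Sections 4--8]{MN}. It
identifies the radical $\rad$ of $\g$ with the curvature nullity of the canonical
connection, takes a $\sigma$-invariant Levi subalgebra from Taft's refinement
\cite{Ta} of the Levi--Malcev theorem, and analyses the derivation algebra of $\rad$.
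The metric is then split using background metrics, which come from a theorem of Mostow
\cite{Mo}, and an eigenvalue identity of Satake. Finally the intrinsic torsion and
de Rham's theorem give the splitting of $M$.

None of these ingredients is needed here, not even the ordinary Levi theorem. Two
short computations take their place. The first shows that the bracket of two vectors
of type $(1,0)$ centralises $\rad$ (Lemma \ref{radical}). The second shows that, in
the absence of semisimple ideals, \emph{every} invariant complement to $\rad$ in $\m$
generates a Hermitian symmetric subalgebra (Proposition \ref{levi}). Complete
reducibility then splits $\g$ into ideals, and this splitting integrates directly to
$M$.

Several ideas are borrowed. The $\mathbb Z_3$-grading is standard since \cite{WG}. The
computation in Lemma \ref{radical} extends the classical proof that a Lie algebra with
a fixed-point-free automorphism of order $3$ has step at most $2$, cf.\ \cite{Hi}. The
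inclusion \eqref{key} is a graded form of \cite[Lemma 7.5]{MN}, and we use it to
separate simple ideals as in \cite[Theorem 7.7]{MN}. Deducing orthogonality from the
absence of isotropy-fixed vectors follows
\cite[Corollary 6.6 and Proposition 8.8]{MN}. All these steps are proved below, and no
result of \cite{MN} is assumed.

\subsection{Organization of the paper}
Section \ref{setup} contains the definitions and the standard passage from $M$ to
$\g$. The radical is treated in Section \ref{rad}, and $\g$ is split in Section
\ref{split}. In Section \ref{metrics} we check that the splitting is orthogonal and
deduce Theorem \ref{t1}.

\subsection{Notations and conventions}\label{conv}
Lie algebras and modules are real and finite dimensional, and a subscript $\bbC$
denotes complexification. The radical of $\g$ is written $\rad$ and its Killing form
$B$. The zero algebra counts as semisimple. We use three textbook facts
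\cite[Chapter I, \S\S5--6]{Bo}.
\begin{itemize}
\item[(F1)] The quotient $\g/\rad$ is semisimple, $B(\rad,[\g,\g])=0$, and the radical
of an ideal $\cc\subseteq\g$ is $\cc\cap\rad$.
\item[(F2)] A semisimple Lie algebra is a direct sum of simple ideals. Its Killing
form is non-degenerate, and each of its derivations is $\ad_z$ for a unique $z$.
\item[(F3)] (Weyl) A module $E$ over a semisimple Lie algebra $L$ is completely
reducible. In particular $E=E^L\oplus L\cdot E$, where $E^L$ is the space of vectors
annihilated by $L$.
\end{itemize}

\section{Transvection algebras and their grading}\label{setup}
\subsection{The algebraic set-up}
Let $\sigma$ be an automorphism of a Lie algebra $\g$ with $\sigma^3=1$. Then
$\g=\h\oplus\m$, where $\h=\ker(\sigma-1)$ and $\m=\ker(\sigma^2+\sigma+1)$, and
\eqref{J} defines an $\h$-invariant complex structure on $\m$. A subspace
$E\subseteq\m$ is $\sigma$-invariant exactly when it is $J$-invariant. In that case
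$E^{\pm}\subseteq E_\bbC$ denotes the $\pm i$-eigenspace of $J$. Since $\sigma$ acts
on $\m^\pm$ by $e^{\pm2\pi i/3}$,
\begin{equation}\label{grading}
[\h,\m^\pm]\subseteq\m^\pm,\qquad [\m^\pm,\m^\pm]\subseteq\m^\mp,\qquad
[\m^+,\m^-]\subseteq\h_\bbC .
\end{equation}

\begin{defn}\label{rta}
We call $(\g,\sigma)$ a \emph{Riemannian transvection algebra} if
\begin{itemize}
\item[(i)] $\g=\m+[\m,\m]$, or equivalently $\h_\bbC=[\m^+,\m^-]$;
\item[(ii)] $\h$ acts faithfully on $\m$ and preserves some inner product.
\end{itemize}
\end{defn}

Both conditions pass to the summands when $\g$ is a direct sum of $\sigma$-invariant
ideals. By (ii), $\h$ embeds in $\mathfrak{so}(\m)$ and so carries an invariant inner
product itself. Thus for $0\neq h\in\h$ the map $\ad_h$ is non-zero and skew-symmetric
on $\h\oplus\m$, whence
\begin{equation}\label{neg}
B \text{ is negative definite on } \h .
\end{equation}

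\subsection{The geometric set-up}\label{geom}
Let $M$ be as in Theorem \ref{t1}. Its transvection algebra $\g$ satisfies Definition
\ref{rta}; faithfulness holds because an isometry is determined by its $1$-jet at a
point. The group $G$ acts on $M$ through a normal subgroup of $\widehat G$. The orbit
of the origin is open, hence all orbits are open and the action is transitive. As $M$
is simply connected, the isotropy group is connected. Therefore
\begin{equation}\label{GH}
M=G/H,\quad\text{with $G$ simply connected and $H$ connected with Lie algebra $\h$.}
\end{equation}
The $G$-invariant metrics correspond to the $\h$-invariant inner products on $\m$. The
proof uses nothing about $M$ beyond \eqref{GH} and Definition \ref{rta}.

\begin{rem}
The working definition in \cite{MN} is different but leads to the same data; compare
\cite{Gr,Bu}. One starts from a complete, simply connected almost Hermitian manifold
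with a Hermitian connection $D$ whose curvature $R$ and torsion $\tau$ are parallel,
with $\tau(X,JY)=-J\tau(X,Y)$. The Ambrose--Singer theorem \cite{AS,Ko} gives a
presentation \eqref{GH} in which $\m$ is the tangent space, $\h$ is spanned by the
values of $R$, the bracket on $\m$ has components $R$ and $\tau$ up to sign, and all
$D$-parallel tensors are $G$-invariant. The condition on $\tau$ says that
$\tau(\m^+,\m^-)=0$ and $\tau(\m^\pm,\m^\pm)\subseteq\m^\mp$. For $X,Y\in\m^+$ and
$Z\in\m^-$, the $\m^-$-component of the first Bianchi identity is then $R(X,Y)Z=0$.
Since the metric identifies $\m^+$ with the dual of $\m^-$, we get $R(X,Y)=0$. So
\eqref{grading} holds, and $\sigma_{\vert\h}=1$ together with \eqref{J} makes $\g$ a
Riemannian transvection algebra.
\end{rem}

\subsection{Spaces of Type III and IV}\label{types}
A simple Lie algebra $L=\Kk\oplus\p$ is \emph{Hermitian symmetric} if
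$[\Kk,\p]\subseteq\p$ and $[\p,\p]=\Kk$, the action of $\Kk$ on $\p$ is faithful and
preserves an inner product, and some central element of $\Kk$ acts on $\p$ as a
complex structure $J$. Let $S$ be the simply connected group of $L$ and $K$ the
connected subgroup with Lie algebra $\Kk$. The group $\Ad(K)$ is compact, since it
preserves an inner product and is the identity component of the centraliser of
$1_\Kk-1_\p$ in $\Aut(L)$. Thus $S/K$ is an irreducible Hermitian symmetric space,
which has either compact or non-compact type \cite[Chapters V and VIII]{He}.

\begin{defn}[{\cite[Definitions 7.4 and 7.11]{MN}}]\label{adm}
Let $L$ be as above, and let $V$ be a real vector space with a complex structure, also
written $J$. A representation $\rho:L\to\mathfrak{gl}(V)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $\rho$ is faithful and $V^L=0$;
\item[(ii)] $\rho(\Kk)$ commutes with $J$;
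\item[(iii)] $\rho(Jx)=\rho(x)J=-J\rho(x)$ for all $x\in\p$.
\end{itemize}
Let $\pi:S\to\mathrm{GL}(V)$ integrate such a $\rho$. The space $(V\rtimes_\pi S)/K$,
with the structure $J$ on $V\oplus\p$, has \emph{Type III} if $S/K$ has non-compact
type and \emph{Type IV} if $S/K$ has compact type.
\end{defn}

\section{The radical and its centraliser}\label{rad}
From now on $(\g,\sigma)$ is a Riemannian transvection algebra.

\begin{lemma}\label{radical}
The radical $\rad$ is a $J$-invariant subspace of $\m$, and
\begin{align}
[\m^\pm,\rad^\mp]&=0,\label{r1}\\
[[\m^\pm,\m^\pm],\rad]&=0.\label{r2}
\end{align}
\end{lemma}
\begin{proof}
Since $\h\subseteq[\g,\g]$, fact (F1) gives $B(\rad,\h)=0$, so $\rad\cap\h=0$ by
\eqref{neg}. As $\rad$ is $\sigma$-invariant, the first claim follows. Next,
$[\m^\pm,\rad^\mp]\subseteq(\h\cap\rad)_\bbC=0$, which is \eqref{r1}. By \eqref{r1}
and the Jacobi identity, $[\m^\pm,\m^\pm]$ commutes with $\rad^\mp$. It also commutes
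with $\rad^\pm$, because it lies in $\m^\mp$.
\end{proof}

We say that $\g$ is \emph{reduced} if the centraliser of $\rad$ in $\g$ is contained
in $\rad$. A standard argument, valid in any Lie algebra, brings us to this case.

\begin{lemma}\label{reduce}
We have $\g=\s\oplus\g'$, a direct sum of $\sigma$-invariant ideals, with $\s$
semisimple and $\g'$ reduced.
\end{lemma}
\begin{proof}
The centraliser $\cc$ of $\rad$ is a $\sigma$-invariant ideal. Its radical
$\cc\cap\rad$ is central in $\cc$, so $\cc$ is a module over the semisimple algebra
$\cc/(\cc\cap\rad)$. By (F3), $\cc=\s\oplus(\cc\cap\rad)$ with $\s$ a semisimple ideal
of $\cc$. Then $\s=[\cc,\cc]$ is a $\sigma$-invariant ideal of $\g$. By (F2) each
element of $\g$ acts on $\s$ like a unique element of $\s$, so $\g=\s\oplus\g'$ with
$\g'$ the centraliser of $\s$. Finally $\g'$ has radical $\rad$, and
$\cc\cap\g'=\cc\cap\rad$.
\end{proof}

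\section{Splitting into ideals}\label{split}
\subsection{Complements to the radical}
An \emph{invariant complement} is a subspace $\p$, invariant under $\h$ and $J$, with
$\m=\rad\oplus\p$. One exists: if $q$ is an $\h$-invariant inner product, take the
orthogonal complement of $\rad$ for $q+q(J\cdot,J\cdot)$.

\begin{propn}\label{levi}
Let $\g$ be reduced and let $\p$ be any invariant complement. Then
\begin{itemize}
\item[(i)] some central element $z$ of $\h$ acts on $\p$ as $J$;
\item[(ii)] $[\p,\p]=\h$, so that $L=\h\oplus\p$ is a subalgebra isomorphic to
$\g/\rad$.
\end{itemize}
\end{propn}
\begin{proof}
Because $\g$ is reduced, \eqref{r2} gives
\begin{equation}\label{tors}
[\m^\pm,\m^\pm]\subseteq\rad^\mp .
\end{equation}
(i) Identify $\g/\rad$ with $\h\oplus\p$ as an $\h$-module. By \eqref{grading} and
\eqref{tors}, the map which is $0$ on $\h$ and $J$ on $\p$ is a derivation of
$\g/\rad$. By (F2) it equals $\ad_z$ for a unique $z\in\g/\rad$. It commutes with
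$\sigma$, so $\sigma z=z$, that is $z\in\h$.

\noindent(ii) By Definition \ref{rta} and \eqref{r1} we have
$\h_\bbC=[\m^+,\m^-]=[\p^+,\p^-]$. Up to complex conjugation, it remains to show that
$w=[x,y]$ vanishes for $x,y\in\p^+$. By \eqref{tors}, $w$ lies in $\rad^-$, so it
commutes with $\p^+$. For $u\in\p^-$, consider the identity
\[
[u,w]=[[u,x],y]+[x,[u,y]].
\]
The left side lies in $\rad_\bbC$ and the right side in $[\h,\p^+]\subseteq\p^+$, so
both vanish. Thus $w$ commutes with $\p^+$ and $\p^-$, hence with
$z\in[\p^+,\p^-]$. On the other hand $[z,w]=2iw$ by (i). Therefore $w=0$.
\end{proof}

\subsection{The algebraic splitting}

\begin{thm}\label{alg}
Every Riemannian transvection algebra is a direct sum of $\sigma$-invariant ideals
\begin{equation}\label{dec}
\g=\s\oplus\n\oplus\bigoplus_{a=1}^r\,(V_a\rtimes_{\rho_a}L_a),
\end{equation}
where
\begin{itemize}
\item[(i)] $\s$ is semisimple;
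\item[(ii)] $\n\subseteq\m$ and $[\n,[\n,\n]]=0$;
\item[(iii)] $L_a=\Kk_a\oplus\p_a$ is simple and Hermitian symmetric and $\rho_a$ is
admissible, where $\Kk_a\subseteq\h$, and $\p_a,V_a\subseteq\m$ carry the restrictions
of $J$;
\item[(iv)] $[\Kk_a,\p_a]=\p_a$ and $[\Kk_a,V_a]=V_a$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{reduce} we may assume that $\g$ is reduced. Take $L=\h\oplus\p$ and $z$
from Proposition \ref{levi}, and let $L_1,\dots,L_r$ be the simple ideals of $L$. They
are preserved by $\ad_z$, hence by the projection $-\ad_z^2$ of $L$ onto $\p$. So
$L_a=\Kk_a\oplus\p_a$ with $\p_a\subseteq\p$ and $\Kk_a=[\p_a,\p_a]\subseteq\h$. The
component of $z$ in $\Kk_a$ acts on $\p_a$ as $J$. Thus $L_a$ is Hermitian symmetric
and $[\Kk_a,\p_a]=\p_a$. Define the $\sigma$-invariant $L$-submodules
\[
\n:=\rad^L,\qquad V_a:=[L_a,\rad]=[\p_a,\rad];
\]
the last equality holds because $\p_a$ generates $L_a$.

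\smallskip
\noindent\emph{Step 1: Brackets.} By \eqref{r1},
\[
(V_a)_\bbC=[\p_a^+,\rad^+]+[\p_a^-,\rad^-],\qquad
[\n,\n]_\bbC=[\n^+,\n^+]+[\n^-,\n^-].
\]
So \eqref{r2} gives $[V_a,\rad]=0$ and $[\n,[\n,\n]]=0$. We claim that for all $a,b$
\begin{equation}\label{key}
[\p_a,V_b]\subseteq[[\p_a,\p_b],\rad].
\end{equation}
Indeed, let $y\in\p_b^\pm$ and $v\in\rad^\pm$. Then $[y,v]\in\rad^\mp$ commutes with
$\p_a^\pm$. For $x\in\p_a^\mp$ we have $[x,v]=0$, hence $[x,[y,v]]=[[x,y],v]$. This
proves \eqref{key}. In particular $[L_a,V_b]=0$ for $a\neq b$.

\smallskip
\noindent\emph{Step 2: The direct sum.} By (F3), $\rad=\n\oplus\sum_aV_a$. A vector of
$V_a$ annihilated by $L_a$ is annihilated by all of $L$, so it lies in $\n\cap V_a=0$.
Since $L_a$ annihilates $\sum_{b\neq a}V_b$, the sum of the $V_a$ is therefore direct.
By Step 1, each $V_a$ is abelian and the subalgebras $\n$ and $V_a\rtimes L_a$ commute
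pairwise. This proves \eqref{dec}. Moreover \eqref{key} with $a=b$ gives
\[
V_a=[\p_a,\rad]=[\p_a,V_a]\subseteq[\Kk_a,\rad]=[\Kk_a,V_a],
\]
which completes the proof of (iv).

\smallskip
\noindent\emph{Step 3: Admissibility.} We have just seen that $V_a^{L_a}=0$. An
element of $L_a$ acting trivially on $V_a$ centralises $\rad$, so it lies in
$L\cap\rad=0$. The action of $\Kk_a\subseteq\h$ commutes with $J$. Finally, for
$x\in\p_a^\pm$ and $v\in V_a^\pm$ we have $[x,v]\in\m^\mp$, hence
\[
[Jx,v]=[x,Jv]=-J[x,v].
\]
For $x\in\p_a^\pm$ and $v\in V_a^\mp$ all three terms vanish by \eqref{r1}.
\end{proof}

\section{Invariant metrics and the proof of Theorem \ref{t1}}\label{metrics}
Denote the non-zero ideals in \eqref{dec} by $\g_j=\h_j\oplus\m_j$, $1\le j\le N$.

\subsection{Orthogonality}

\begin{lemma}\label{orth}
The spaces $\m_j$ are pairwise orthogonal for every $\h$-invariant inner product $g$
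on $\m$.
\end{lemma}
\begin{proof}
For $j\neq k$ we have $g([\h_j,\m_j],\m_k)=g(\m_j,[\h_j,\m_k])=0$. So it suffices to
show that $[\h_j,\m_j]=\m_j$ for every summand other than $\n$. By Theorem
\ref{alg}(iv) only $\s$ remains, and we may assume that $\g=\s$ is semisimple.

The orthogonal complement of $[\h,\m]$ is the $J$-invariant space $\m^\h$. We must
thus show that $v\in\m^+$ vanishes if $[\h,v]=0$. Now
$B(\h,[v,\m^-])=B([\h,v],\m^-)=0$, so $[v,\m^-]=0$ by \eqref{neg}. Hence $v$ commutes
with $\h_\bbC+\m^-+[\m^-,\m^-]$, which contains $[\m^-,\g_\bbC]$. This means that
$\ad_v\circ\ad_u=0$ for all $u\in\m^-$, so $B(v,\m^-)=0$. Also
$B(v,\h_\bbC+\m^+)=0$, because $B$ is $\sigma$-invariant. As $B$ is non-degenerate,
$v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Write $M=G/H$ as in \eqref{GH}. Since $G$ is simply connected,
$G=G_1\times\dots\times G_N$, with $G_j$ the simply connected group of $\g_j$. Since
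$H$ is connected with Lie algebra $\bigoplus_j\h_j$, it is the product of the closed
connected subgroups $H_j=H\cap G_j$. Hence
\[
M=G_1/H_1\times\dots\times G_N/H_N .
\]
The restriction of $\sigma$ to $\g_j$ integrates to an automorphism of $G_j$, whose
fixed group has identity component $H_j$. So $G_j/H_j$ is $3$-symmetric, with
transvection algebra $\g_j$.

Let $g$ be any $G$-invariant metric on $M$. Its restriction to $\m_j$ defines an
invariant metric on $G_j/H_j$. The product of these metrics is $G$-invariant and, by
Lemma \ref{orth}, agrees with $g$ at the origin. It therefore equals $g$. In the same
way $J$ is the product structure, because $J\m_j=\m_j$. In particular the metrics on
the factors are $J$-invariant whenever $g$ is.

The factors belonging to $\s$ and $\n$ have Type I and Type II. If
$\g_j=V_a\rtimes_{\rho_a}L_a$, then $G_j=V_a\rtimes_{\pi_a}S_a$ and $H_j=K_a$ in the
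notation of Section \ref{types}. By Theorem \ref{alg}(iii) this factor has Type III or
Type IV. \qed

\begin{rem}
Although Theorem \ref{t1} does not require it, Proposition \ref{levi} also yields the
relation $g(V_a,\p_a)=0$ for all $J$-invariant metrics
\cite[Proposition 8.8]{MN}. It is enough to see that a reduced $\g$ has only one
invariant complement, since the $g$-orthogonal complement of $\rad$ is one. Put
$V=\bigoplus_aV_a$. Any invariant complement is the graph of an $\h$-equivariant map
$\varphi:\p\to\rad$, and $\varphi(\p)=[z,\varphi(\p)]\subseteq V$. Extend $\varphi$ by
zero on $\h$. By Proposition \ref{levi} its graph over $L$ is a subalgebra, so
$\varphi:L\to V$ is a cocycle. Whitehead's lemma $H^1(L,V)=0$ gives
$\varphi=[\,\cdot\,,v]$ for some $v\in V$. Then $[\h,v]=0$, so $v$ is orthogonal to
$[\h,V]=V$. Hence $v=0$ and $\varphi=0$.
\end{rem}

\end{document}
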